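# A SHARP BOUND ON THE ACCURACY OF THE NON-CLASSICAL TRANSPORT EQUATION IN STATIONARY RANDOM MEDIA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove error bounds for the *non-classical transport equation*, whose advantage over the atomic mix model has so far rested on computations for particular systems. We consider isotropic scattering with a constant scattering ratio $c$ in an infinite, statistically stationary medium of any dimension. Voids are allowed, and the medium need not be periodic, Markovian, or weakly fluctuating. For the ensemble-averaged collision density, measured in a Fourier metric, we show that the non-classical error is at most $c/(1-c)$ times the atomic mix error. This constant is the best possible for every $c$ and every dimension. Hence the non-classical model is at least as accurate as atomic mix in all such media if and only if $c\le 1/2$. For the ensemble-averaged scalar flux, we obtain (i) an error bound in any dimension that uses only two moments of the path-length distribution; and (ii) a proof that, in rod geometry, the non-classical model outperforms atomic mix whenever $c\le0.31$. We conclude by applying these results to the 1-D random periodic system and listing the cases that remain open.

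*Keywords:* random media, non-classical transport, atomic mix, error bounds

## 1. Introduction

In a homogeneous material, the distance $s$ between two collisions of a particle is exponentially distributed. The atomic mix model keeps this law in a random medium and uses the volume-averaged cross section. However, in pebble beds, clouds, and other media with spatial correlations, the true ensemble-averaged law is not exponential.

The non-classical theory of Larsen and Vasques [1, 2] accounts for this by making $s$ an independent variable; its well-posedness is studied in [3]. With the measure $d\Omega$ on directions normalized to one, the equation reads

$$
\frac{\partial\psi}{\partial s}+\Omega\cdot\nabla\psi+\Sigma_t(\Omega,s)\psi
=\delta(s)\left[c\iint\Sigma_t(\Omega',s')\psi(x,\Omega',s')\,ds'd\Omega'+q(x)\right]. \tag{1.1}
$$

Here $\Sigma_t(\Omega,s)=p(\Omega,s)/\int_s^\infty p(\Omega,s')ds'$, and $p$ is the path-length distribution function. Equation (1.1) gives each flight the correct length distribution, but it treats successive flights as independent.

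Vasques and Krycki [4] tested Eq. (1.1) on six rod problems in a randomly placed periodic solid-void system, and found it generally more accurate than atomic mix. Vasques, Krycki, and Slaybaugh [5] extended the study to 72 problems. They traced the exceptions to an overly large diffusion coefficient, in a limit for which atomic mix is known to be correct [6]. Multidimensional numerical tests appear in [7].

The neglected correlations have also been studied in optics. Svensson et al. [8] noted that the independent-flight diffusion coefficient is an upper bound *if* steps are not positively correlated. Simulations for spherical voids place the true coefficient between this value and the atomic mix value [9]. Exact averages are available for certain 1-D problems through the optical depth transformation [10, 11]. We know of no earlier theorem that ranks the two models for a general medium with both scattering and absorption.

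In this paper, we prove such a theorem. Our main result (Theorem 1) is the sharp inequality

$$
Error_{NC}\le\frac{c}{1-c}\,Error_{AM} \tag{1.2}
$$

for the collision density. We also prove the sign condition assumed in [8] (Theorem 2), and we give two bounds for the scalar flux (Theorems 3 and 4). All results are analytical.

Section 2 constructs the path-length distribution of a stationary medium. Section 3 (i) describes the three models; (ii) proves the bounds; and (iii) applies them to the system of [4]. Section 4 contains our conclusions.

## 2. Path-length Distribution Function in the Stationary System

Let $\Sigma_t(x)$, $x\in\mathbb R^d$, be a bounded, nonnegative random cross section. Realizations $\omega$ belong to a standard probability space, and $\langle\cdot\rangle$ denotes the ensemble average. We write $\mathcal T_x\omega$ for the realization seen from the point $x$. *Stationarity* means that these shifts are jointly measurable and preserve probability. The case $d=1$, with $\Omega=\pm1$, is rod geometry. We define

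$$
\bar s=\frac1{\langle\Sigma_t\rangle},\qquad \tau_\Omega(s)=\int_0^s\Sigma_t(r\Omega)\,dr,\qquad s\in\mathbb R .
$$

We assume that every flight ends: for almost every $\Omega$, $\tau_\Omega(s)\to\infty$ almost surely as $s\to\infty$.

Collisions occur in proportion to $\Sigma_t$, so we introduce the weighted (Palm) average

$$
\mathbb E\,G=\bar s\,\langle\Sigma_t(0)\,G\rangle, \tag{2.1}
$$

and call the corresponding probability $\mathbb P$. In a solid-void system, this means conditioning on the origin being in the solid. The distance needed to cross an optical depth $t$, and the medium seen from the end point, are

$$
X_\Omega(t)=\sup\{s:\tau_\Omega(s)\le t\},\qquad \theta^\Omega_t\omega=\mathcal T_{X_\Omega(t)\Omega}\,\omega .
$$

We drop $\Omega$ when it is fixed. Since $\tau(X(t))=t$, we have

$$
X(t+u)=X(t)+X(u)\circ\theta_t,\qquad \theta_{t+u}=\theta_u\theta_t. \tag{2.2}
$$

The next facts belong to the classical theory of Palm measures (cf. [12]). We include a proof that allows for voids.

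**Lemma.** *For almost every $\Omega$ and every real $t$:*

*(a) $\theta_t$ preserves $\mathbb P$;*

*(b) $X(0)=0$ and $X_{-\Omega}(t)=-X_\Omega(-t)$, $\mathbb P$-almost surely;*

*(c) $\mathbb E X(t)=\bar s\,t$.*

*Proof.* For bounded $G$, stationarity and the substitution $u=\tau(s)$ give

$$
\frac L{\bar s}\,\mathbb EG=\Big\langle\int_0^L\Sigma_t(s\Omega)\,G(\mathcal T_{s\Omega}\omega)\,ds\Big\rangle
=\Big\langle\int_0^{\tau(L)}G(\theta_u\omega)\,du\Big\rangle. \tag{2.3}
$$

Replacing $G$ by $G\circ\theta_t$ changes the right side by at most $2|t|\sup|G|$. Dividing by $L$ and letting $L\to\infty$ proves (a).

Next, let $G$ indicate that $\tau^{-1}(t)$ contains more than one point. Then $G(\theta_u\omega)\ne0$ for only countably many $u$, so $\mathbb EG=0$ by Eq. (2.3). Each fixed level is thus attained only once, which gives (b).

Finally, for $t\ge0$, we shift the origin to $s\Omega$ and obtain

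$$
\mathbb EX(t)=\bar s\int_0^\infty\big\langle\Sigma_t(0)\mathbf 1_{\tau_\Omega(s)\le t}\big\rangle ds
=\bar s\Big\langle\int_0^\infty\Sigma_t(-s\Omega)\mathbf 1_{\tau_{-\Omega}(s)\le t}\,ds\Big\rangle=\bar s\,t .
$$

The case $t<0$ follows from (a) and Eq. (2.2). ∎

Now take $t$ exponentially distributed with mean one, and $\Omega$ isotropic. From here on, $\mathbb E$ also averages over such particle variables. The flight length $X_\Omega(t)$ has mean $\bar s$ and density

$$
p(\Omega,s)=\mathbb E\big[\Sigma_t(s\Omega)e^{-\tau_\Omega(s)}\big]. \tag{2.4}
$$

For the periodic rod, this is the distribution given in the corrigendum of [4].

The deviation of a flight from its atomic mix length is $\eta=X_\Omega(t)-\bar st$. By part (c), $\eta$ has mean zero for each $\Omega$ and $t$. For a unit vector $e$, its mean squares are therefore determined by $p$:

$$
V_e:=\mathbb E(\eta\,e\cdot\Omega)^2=\iint(e\cdot\Omega)^2s^2p\,ds\,d\Omega-\frac{2\bar s^2}{d},\qquad
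V:=\mathbb E\eta^2=\overline{s^2}-2\bar s^2, \tag{2.5}
$$

where $\overline{s^2}=\iint s^2p\,ds\,d\Omega$.

## 3. Models and Analytical Results

We fix $0\le c<1$ and set $\kappa=\sqrt{1-c}$. The source is $Q(x)=\bar s\,\Sigma_t(x)q(x)$, with $q=\langle Q\rangle$ deterministic. In a solid-void system, particles are thus born in the solid, as in [4, 5]. Each model is solved by its expansion in the number of collisions.

We build all three models from the same independent variables:

- isotropic directions $\Omega_j$;
- optical lengths $t_j$, exponential with mean one;
- the number $N$ of flights before absorption, equal to $n\geq1$ with probability $(1-c)c^{n-1}$.

We denote this collection by $\mathcal G$. The models differ only in their flight lengths $s_j$.

Put $x_n=\sum_{j\le n}s_j\Omega_j$. Let $A$ be the probability distribution of $x_N$, with Fourier transform $\hat A(k)=\mathbb Ee^{-ik\cdot x_N}$, and define $\Phi$ by

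$$
\int f\,\Phi\,dx=\sum_{n\ge0}c^n\,\mathbb E\int_0^{s_{n+1}}f(x_n+r\Omega_{n+1})\,dr. \tag{3.1}
$$

The averaged collision density is then $q*A/(1-c)$, and the averaged scalar flux is $q*\Phi$. All three models have $\int\Phi\,dx=\bar s/(1-c)$. We write $M=\mathbb E(e\cdot x_N)^2$ for the mean square displacement along $e$.

### 3.1 Benchmark Model

The benchmark is the exact ensemble average of the solution of

$$
\Omega\cdot\nabla\psi+\Sigma_t(x)\psi=c\,\Sigma_t(x)\int\psi\,d\Omega'+Q(x). \tag{3.2}
$$

By Eq. (2.1), the medium $\omega_0$ seen from the birth point has distribution $\mathbb P$. The particle then moves according to

$$
s_j=X_{\Omega_j}(t_j)(\omega_{j-1}),\qquad \omega_j=\theta^{\Omega_j}_{t_j}\omega_{j-1}.
$$

By the Lemma, every $\omega_j$ has distribution $\mathbb P$, even when $\mathcal G$ is given. Writing $\eta_j=s_j-\bar st_j$, we obtain

$$
x_n=z_n+Y_n,\qquad z_n=\bar s\sum_{j\le n}t_j\Omega_j,\qquad Y_n=\sum_{j\le n}\eta_j\Omega_j,\qquad \mathbb E[\eta_j\mid\mathcal G]=0. \tag{3.3}
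$$

In a solid-void system, the benchmark collision density is a constant multiple of the average scalar flux *in the solid*.

### 3.2 The Atomic Mix Model

Atomic mix replaces $\Sigma_t(x)$ by $1/\bar s$ and $Q$ by $q$. Thus $s_j=\bar st_j$ and $x_n=z_n$. One flight has the Fourier transform

$$
m_0(k)=\int\frac{d\Omega}{1+(\bar s\,k\cdot\Omega)^2}.
$$

If $V_e<\infty$, then $\mathbb E(e\cdot Y_n)^2\le n^2V_e$, and Eq. (3.3) gives

$$
M_B-M_{AM}=\mathbb E(e\cdot Y_N)^2<\infty. \tag{3.4}
$$

### 3.3 The Non-Classical Model

Integrating Eq. (1.1) along characteristics yields independent flights with density (2.4). Equivalently, a new medium is drawn from $\mathbb P$ before each flight. Equation (3.3) still holds, but the $\eta_j$ are now independent given $\mathcal G$. Hence

$$
M_{NC}-M_{AM}=V_e\,\mathbb EN=\frac{V_e}{1-c}. \tag{3.5}
$$

### 3.4 Results for the Collision Density

For a fixed direction $e$, we define

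$$
Error_{NC}=\sup_{r>0}\frac{|\hat A_{NC}(re)-\hat A_B(re)|}{r^2},\qquad
Error_{AM}=\sup_{r>0}\frac{|\hat A_{AM}(re)-\hat A_B(re)|}{r^2}. \tag{3.6}
$$

This is the Fourier metric of [13], applied to the response to a plane source. It equals the largest error in the absorption rate over all sources $q=r^{-2}\cos(r\,e\cdot x)$.

Both errors vanish if $V_e=0$. If $0<V_e<\infty$, we define the weight $w$ by

$$
M_B=(1-w)M_{NC}+wM_{AM}. \tag{3.7}
$$

**Theorem 1.** *(i) Let $\Delta(k)=1-\mathbb E\cos(\eta\,k\cdot\Omega)$. For every $k$,*

$$
0\le\hat A_B(k)-\hat A_{NC}(k)\le\frac{c\,\Delta(k)}{1-c\,m_0(k)}. \tag{3.8}
$$

*(ii) If $0<V_e<\infty$, then $0\le w\le c$ and*

$$
\frac w{1-w}\le\frac{Error_{NC}}{Error_{AM}}\le\frac c{1-w}\le\frac c{1-c}. \tag{3.9}
$$

*(iii) For every $d$ and $c$, the supremum of this ratio over all such media is $c/(1-c)$.*

*Proof.* **1. Operator form.** We work in $L^2(\mathbb P)$, with inner product $(\cdot,\cdot)$. For fixed $k$ and $\Omega$, define

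$$
W_tu=e^{-i(k\cdot\Omega)X(t)}\,u\circ\theta_t .
$$

By Eq. (2.2) and the Lemma, $W_t$ is a unitary group. It is measurable and acts on a separable space, so Stone's theorem gives $W_t=e^{-itH}$ with $H=H(k,\Omega)$ self-adjoint. By part (b) of the Lemma, reversing $\Omega$ replaces $W_t$ by $W_{-t}$. The operator describing one flight is therefore

$$
K=\int d\Omega\int_0^\infty e^{-t}W_t\,dt=\int\frac{d\Omega}{1+H^2},\qquad 0\le K\le1. \tag{3.10}
$$

In the benchmark, $\mathbb Ee^{-ik\cdot x_n}=(1,K^n1)$. Put $m=(1,K1)$ and $F(\lambda)=(1-c)\lambda/(1-c\lambda)$. Averaging over $N$, we find

$$
\hat A_B=(1,F(K)1),\qquad \hat A_{NC}=F(m),\qquad \hat A_{AM}=F(m_0).
$$

Since $F$ is convex on $[0,1]$, Jensen's inequality gives the lower bound in (3.8).

For the upper bound, we expand about the *atomic mix* value:

$$
F(\lambda)=F(m_0)+F'(m_0)(\lambda-m_0)+\frac{c(1-c)(\lambda-m_0)^2}{(1-cm_0)^2(1-c\lambda)} .
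$$

We apply this to $K$ and to $m$, and subtract. The linear terms cancel, and the remainder for $m$ is nonnegative. With $v=(K-m_0)1$, we are left with

$$
\hat A_B-\hat A_{NC}\le\frac{c(1-c)}{(1-cm_0)^2}\,\big(v,(1-cK)^{-1}v\big). \tag{3.11}
$$

**2. Factorization of $v$.** Let $a=\bar s\,k\cdot\Omega$, and introduce the operator $\alpha=\arctan|H|$ and the number $\beta=\arctan|a|$. Then

$$
v=\int(\cos^2\alpha-\cos^2\beta)1\,d\Omega=-\int\sin(\alpha+\beta)\sin(\alpha-\beta)1\,d\Omega .
$$

On the spectrum of $H$ we have

$$
|\tan(\alpha-\beta)|=\frac{\big||H|-|a|\big|}{1+|aH|}\le|H-a|,
\qquad\text{so}\qquad
\sin^2(\alpha-\beta)\le1-\frac1{1+(H-a)^2}.
$$

Moreover, $(1,e^{-it(H-a)}1)$ is the average of $e^{-i\eta\,k\cdot\Omega}$ at fixed $t$ and $\Omega$. We multiply its real part by $e^{-t}$ and integrate over $t$ and $\Omega$, which gives $\int\|\sin(\alpha-\beta)1\|^2d\Omega\le\Delta(k)$. By the Cauchy–Schwarz inequality, every $u$ satisfies

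$$
|(u,v)|^2\le\Delta(k)\int\|\sin(\alpha+\beta)u\|^2\,d\Omega. \tag{3.12}
$$

**3. Averaging over directions.** Take $\|u\|=1$. In this step, a bar denotes the average over $\Omega$ and over the spectral measure of $H$ in the state $u$. With $\xi=\sin^2\alpha$ and $\zeta=\sin^2\beta$, we have $\bar\xi=1-(u,Ku)$ and $\bar\zeta=1-m_0$. Also,

$$
\sin^2(\alpha+\beta)=\xi+\zeta-2\xi\zeta+2\sqrt{\xi(1-\xi)\zeta(1-\zeta)} .
$$

Since $\operatorname{Var}\xi+\overline{\xi(1-\xi)}=\bar\xi(1-\bar\xi)$, and likewise for $\zeta$, Cauchy–Schwarz yields

$$
-\operatorname{Cov}(\xi,\zeta)+\overline{\sqrt{\xi(1-\xi)\zeta(1-\zeta)}}\le\sqrt{\bar\xi(1-\bar\xi)\,\bar\zeta(1-\bar\zeta)} .
$$

(This is a known concavity property of the two-level fidelity; cf. [14].) Consequently,

$$
\begin{aligned}
\int\|\sin(\alpha+\beta)u\|^2d\Omega
&\le\Big[\sqrt{\bar\xi(1-\bar\zeta)}+\sqrt{(1-\bar\xi)\bar\zeta}\Big]^2\\
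&\le\big[\bar\xi+\kappa^2(1-\bar\xi)\big]\big[1-\bar\zeta+\kappa^{-2}\bar\zeta\big]\\
&=\big(u,(1-cK)u\big)\,\frac{1-cm_0}{1-c}.
\end{aligned}
$$

Together with (3.12), this gives

$$
\big(v,(1-cK)^{-1}v\big)=\sup_{u\ne0}\frac{|(u,v)|^2}{(u,(1-cK)u)}\le\Delta(k)\,\frac{1-cm_0}{1-c}.
$$

Substitution into (3.11) proves (i).

**4. Comparison with atomic mix.** We have $\Delta(re)\le r^2V_e/2$ and $m_0\le1$. As $r\to0$, the nonnegative quotient $(\hat A_B-\hat A_{NC})/r^2$ tends to $(M_{NC}-M_B)/2$. Equations (3.5), (3.7), and (3.8) thus give

$$
0\le\frac{wV_e}{2(1-c)}\le Error_{NC}\le\frac{cV_e}{2(1-c)}. \tag{3.13}
$$

In particular, $0\le w\le c$. For atomic mix, Eq. (3.3) allows us to insert a term of mean zero:

$$
|\hat A_B-\hat A_{AM}|=\Big|\mathbb E\,e^{-ik\cdot z_N}\big(e^{-ik\cdot Y_N}-1+ik\cdot Y_N\big)\Big|\le\tfrac12\mathbb E(k\cdot Y_N)^2 .
$$

By Eq. (3.4), the ratio of the two sides tends to one as $k=re\to0$. Hence

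$$
Error_{AM}=\frac{M_B-M_{AM}}2=\frac{(1-w)V_e}{2(1-c)}. \tag{3.14}
$$

Dividing (3.13) by (3.14) proves (ii).

**5. Sharpness.** Take alternating solid and void layers of thickness $\ell$, normal to $e$ and randomly shifted, with cross section $\Sigma_{t1}$ in the solid. Let $h=\Sigma_{t1}\ell$. With $U$ uniform on $[0,1)$,

$$
X_e(t)=t/\Sigma_{t1}+\ell\,\lfloor U+t/h\rfloor .
$$

Its variance is $\ell^2\chi(t/h)$, where $\chi$ is the 1-periodic function equal to $y(1-y)$ on $[0,1]$. After $n$ flights, the optical coordinate along $e$ is $u_n=\sum_{j\le n}t_j\,e\cdot\Omega_j$, and $e\cdot x_n=X_e(u_n)$ almost surely. Therefore

$$
\frac{1-w}{1-c}=\frac{\mathbb E(e\cdot Y_N)^2}{V_e}=\frac{\mathbb E\chi(u_N/h)}{\mathbb E\chi(u_1/h)}. \tag{3.15}
$$

The variables $u_N$ and $u_1$ have densities that do not depend on $h$. By the Riemann–Lebesgue lemma, both averages on the right tend to $\int_0^1\chi=1/6$ as $h\to0$. Thus $w\to c$, and (iii) follows from (3.9). ∎

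By Parseval's identity, part (i) also shows that the non-classical model never overestimates the collision rate weighted by a square-integrable source $q$. The next result identifies the mechanism behind the sign of the error.

**Theorem 2.** *Let $0<V_e<\infty$, and let $y_j=s_j\,e\cdot\Omega_j$ be the benchmark steps. Then $\mathbb E\,y_jy_{j+n}\le0$ for all $j,n\ge1$. Moreover, $\mathbb E(e\cdot Y_n)^2\le nV_e$, and $w$ is a nondecreasing function of $c$.*

*Proof.* We use the time-reversal argument for reversible walks in random environments [15]. Let $K_0$ be the operator (3.10) at $k=0$, and let $b(\omega_0)=\mathbb E[y_1\mid\omega_0]$.

By the Lemma and Eq. (2.2), the map $(\omega_0,\Omega_1,t_1)\mapsto(\omega_1,-\Omega_1,t_1)$ preserves the joint distribution and changes the sign of $y_1$. Hence $\mathbb E[y_1\mid\omega_1]=-b(\omega_1)$. Since $K_0\ge0$, the Markov property gives

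$$
\mathbb E\,y_jy_{j+n}=-(b,K_0^{n-1}b)\le0 .
$$

It follows that $\mathbb E(e\cdot x_n)^2\le n\,\mathbb Ey_1^2$. Subtracting $\mathbb E(e\cdot z_n)^2$ gives the second claim. Finally, the expected number of pairs of flights at lag $n$ is $c^n/(1-c)$, so

$$
w=\frac2{V_e}\sum_{n\ge1}c^n\,(b,K_0^{n-1}b).
$$

This series has nonnegative coefficients. ∎

### 3.5 Results for the Scalar Flux

The scalar flux also counts the track length in voids, and needs a separate argument. We first test it against detector functions that vary on the scale $\Lambda=\bar s/\kappa$, which is proportional to the diffusion length.

**Theorem 3.** *Let $V<\infty$. If $f\in C^2(\mathbb R^d)$ satisfies $|\nabla f|\le1/\Lambda$ and $\|\nabla^2f\|\le1/\Lambda^2$ (operator norm), then*

$$
\Big|\int f\,(\Phi_{NC}-\Phi_B)\,dx\Big|\le3c\left(\frac{\overline{s^2}}{\bar s^2}-2\right)\int\Phi_B\,dx. \tag{3.16}
$$

*Proof.* The terms $n=0$ of Eq. (3.1) agree in the two models. For $n\ge1$, we compare each model with atomic mix. Write $\Omega=\Omega_{n+1}$, $\eta=\eta_{n+1}$, and $s^0=\bar st_{n+1}$. The $n$-th expectation differs from its atomic mix value by

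$$
\mathbb E\int_0^{s^0}\big[f(z_n+Y_n+r\Omega)-f(z_n+r\Omega)\big]dr+\mathbb E\int_{s^0}^{s^0+\eta}f(z_n+Y_n+r\Omega)\,dr .
$$

Both models satisfy $\mathbb E|Y_n|^2\le nV$; for the benchmark, this follows from Theorem 2.

In the first integral we may subtract $Y_n\cdot\nabla f(z_n+r\Omega)$, which has mean zero given $\mathcal G$. Since $s^0$ is independent of $Y_n$, this term is at most $n\bar sV/(2\Lambda^2)$ in absolute value.

From the second integral we subtract another term of mean zero:

- For the benchmark, we subtract $\eta f(z_n+s^0\Omega)$. The remainder is at most $\mathbb E(|\eta||Y_n|+\eta^2/2)/\Lambda\le(\sqrt n+\tfrac12)V/\Lambda$.
- For the non-classical model, conditional independence lets us subtract $\eta f(z_n+Y_n+s^0\Omega)$. The remainder is at most $V/(2\Lambda)$.

The left side of (3.16) is therefore at most

$$
V\sum_{n\ge1}c^n\left[\frac{n\bar s}{\Lambda^2}+\frac{\sqrt n+1}\Lambda\right]\le\frac{cV(2+\kappa)}{\kappa^2\bar s}.
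$$

Here we used $\sum c^n=c/\kappa^2$, $\sum nc^n=c/\kappa^4$, and $\sum\sqrt n\,c^n\le c/\kappa^3$. Since $\int\Phi_B\,dx=\bar s/\kappa^2$, the result follows. ∎

In rod geometry we can also rank the two scalar fluxes. The quantity tabulated in [4] is the flux at the center of a uniform source on $[-L,L]$. For unit source strength, this is $\phi^L=\int_{-L}^L\Phi\,dx$. We integrate its error over all source widths:

$$
\mathcal E_{NC}=\int_0^\infty|\phi^L_{NC}-\phi^L_B|\,dL,\qquad \mathcal E_{AM}=\int_0^\infty|\phi^L_{AM}-\phi^L_B|\,dL .
$$

**Theorem 4.** *Let $d=1$ and $0<V<\infty$. Then $\phi^L_{AM}\ge\phi^L_B$ for all $L$ and $c$. If $c\le0.31$, then*

$$
\mathcal E_{NC}\le(1-\kappa^3+c\kappa+c)\,\mathcal E_{AM}<\mathcal E_{AM}. \tag{3.17}
$$

*Proof.* **1. The benchmark flux.** We pass to optical depth, as in [10, 11]. Equation (3.2) becomes $-d^2\phi/d\tau^2+\kappa^2\phi=\bar sq$, with Green's function $e^{-\kappa|\tau|}/(2\kappa)$. Averaging with Eq. (2.1) gives

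$$
\Phi_B(x)=\frac{S_\kappa(|x|)}{2\kappa},\qquad S_\nu(s)=\mathbb Ee^{-\nu\tau(s)},\qquad \Phi_{AM}(x)=\frac{e^{-\kappa|x|/\bar s}}{2\kappa}. \tag{3.18}
$$

The function $S_\nu$ is the same in both directions, because $-X(-t)$ and $X(t)$ have the same distribution by the Lemma.

**2. The atomic mix error.** For $\nu>0$, define

$$
g_\nu(x)=\frac{\bar s}{2\nu^2}\Big[\big\langle e^{-\nu\tau(|x|)}\big\rangle-e^{-\nu|x|/\bar s}\Big].
$$

Taylor's formula about the mean $\bar\tau=|x|/\bar s$ gives

$$
g_\nu=\frac{\bar s}2\Big\langle(\tau-\bar\tau)^2\int_0^1(1-y)\,e^{-\nu[(1-y)\bar\tau+y\tau]}dy\Big\rangle .
$$

Hence $g_\kappa\ge g_1\ge0$.

Let $J$ denote integration from $-\infty$ to $x$. Stationarity gives $\frac d{ds}\langle e^{-\nu\tau(s)}\rangle=-\nu S_\nu(s)/\bar s$, and so

$$
J(\Phi_B-\Phi_{AM})=-\operatorname{sgn}(x)\,g_\kappa. \tag{3.19}
$$

Thus $\phi^L_{AM}-\phi^L_B=2g_\kappa(L)\ge0$ and $\mathcal E_{AM}=\|g_\kappa\|_1$.

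Two integrations by parts give $2\nu\|g_\nu\|_1=\mathbb EX(t/\nu)^2-2\bar s^2/\nu^2$, with $t$ exponential of mean one. In the rod, $x_N=X(u_N)$, where $u_N=\sum_{j\le N}t_j\Omega_j$ has Fourier transform $\kappa^2/(\kappa^2+k^2)$. So $|u_N|$ is distributed as $t/\kappa$, and

$$
\|g_1\|_1=\frac V2,\qquad \mathcal E_{AM}=\frac{M_B-M_{AM}}{2\kappa}\le\frac V{2\kappa^3}. \tag{3.20}
$$

**3. The non-classical error.** Put $\sigma(x)=S_1(|x|)/2$, $\rho(x)=p(|x|)/2$, and $R=\sum_{n\ge0}c^n\rho^{*n}$. A subscript $0$ denotes the atomic mix versions. Then $\Phi_{NC}=R*\sigma$ and $\Phi_{AM}=R_0*\sigma_0$, while

$$
J(\sigma-\sigma_0)=-\operatorname{sgn}(x)g_1,\qquad \rho-\rho_0=g_1'',\qquad R-R_0=c\,R*(\rho-\rho_0)*R_0 .
$$

It follows that $\Phi_{NC}-\Phi_{AM}=R*(\sigma-\sigma_0)+c\,R*g_1''*\Phi_{AM}$. Applying $J$ and subtracting Eq. (3.19), we obtain

$$
J(\Phi_{NC}-\Phi_B)=\operatorname{sgn}(x)(g_\kappa-g_1)-(R-\delta)*\big(\operatorname{sgn}(x)g_1\big)+c\,R*g_1*\Phi_{AM}' .
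$$

The $L^1$ norm of the left side is $\mathcal E_{NC}$. The positive measures $R$ and $R-\delta$ have masses $1/\kappa^2$ and $c/\kappa^2$, and $\|\Phi_{AM}'\|_1=1/\kappa$. Since $g_\kappa\ge g_1$,

$$
\mathcal E_{NC}\le\mathcal E_{AM}-\frac V{2\kappa^3}\big(\kappa^3-c\kappa-c\big).
$$

The last bracket is positive for $c\le0.31$, because $c/\kappa^2+c/\kappa^3$ increases with $c$ and is below $0.991$ at $c=0.31$. Equation (3.20) now gives (3.17). ∎

### 3.6 Results for the 1-D Random Periodic System

For the system of [4], the averages in Eq. (3.15) are elementary. We have

$$
\int_0^\infty ze^{-zy}\chi(y)\,dy=\frac{z\coth(z/2)-2}{z^2}.
$$

Since $|u_1|$ and $|u_N|$ are exponential with rates $1$ and $\kappa$, this gives

$$
w=1-\frac{\kappa h\coth(\kappa h/2)-2}{h\coth(h/2)-2},\qquad h=\Sigma_{t1}\ell. \tag{3.21}
$$

The test problems of [4] have $\Sigma_{t1}=\ell=1$. Table 1 evaluates Eqs. (3.9) and (3.21) for their scattering ratios.

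**Table 1. Bounds on $Error_{NC}/Error_{AM}$ for the periodic rod with $\Sigma_{t1}=\ell=1$**

| $c$ | $w$ | Lower bound | Upper bound | Worst case over all media |
|---|---|---|---|---|
| 0.1 | 0.0985 | 0.109 | 0.111 | 1/9 |
| 0.5 | 0.4959 | 0.983 | 0.992 | 1 |
| 0.9 | 0.8985 | 8.85 | 8.87 | 9 |

In this metric, the system of [4] is within 2% of the least favorable medium for the non-classical model. The loss of accuracy at large $c$ was tentatively attributed in [4], in part, to numerical diffusion. Table 1 shows that such a loss is already present in the exact solution of Eq. (1.1), in agreement with the asymptotic analysis in [5].

The error itself remains small. Here $\bar s=2$ and $V=\coth(1/2)-2$, so the relative bound in Theorem 3 is less than $0.123\,c$.

The crossover at $c=1/2$ refers to the metric (3.6). At an individual point the ranking can differ, as it does for the central fluxes reported in [4, 5] at $c=0.9$.

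## 4. Conclusion

We have compared the non-classical and atomic mix models with the exact ensemble average in stationary media of any dimension. For the collision density, the worst-case ratio of their errors is exactly $c/(1-c)$. The true mean square displacement lies between the two predictions, and steps in the true medium are never positively correlated. For the scalar flux, the non-classical error can be bounded in advance from $\bar s$ and $\overline{s^2}$, which are known once Eq. (1.1) has been set up.

The sharp ranking concerns the collision density, or equivalently the flux in the solid of a solid-void system. For the full scalar flux we have ranked the models only in rod geometry, and we do not claim that the value $0.31$ is optimal.

Open problems include: (i) a sharp ranking for the scalar flux in any dimension; (ii) finite systems, such as those of [5]; and (iii) anisotropic scattering or material-dependent scattering ratios, for which the representation $\hat A_B=(1,F(K)1)$ must be replaced.
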